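\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\inte}{int}
\newcommand{\Hz}{\Homeo_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Generic homeomorphisms of one-dimensional continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every compact metric space $X$ of dimension one, whether the group $\Hz(X)$ of homeomorphisms isotopic to the identity has a comeager conjugacy class. There are exactly two obstructions, both topological. When $X$ has countably many isotopy classes, this decides whether $\Homeo(X)$ has an open subgroup with a comeager conjugacy class. For the inverse limit of a tent map of slope greater than $\sqrt2$, that happens exactly when the critical orbit is not dense in the core. A non-trivial $\Hz(X)$ never has a comeager class of pairs. For the circle, however, countably many classes of $n$-tuples cover a comeager set, and this yields a Polish group with ample generics that acts transitively on a continuum.
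\end{abstract}

\maketitle

\section{Introduction}

An element of a Polish group is \emph{generic} if its conjugacy class is comeager. When there is such an element, conjugation-invariant questions about the typical member of the group become questions about one element; see \cite{GW} for a survey. For closed subgroups of $S_\infty$, the existence of generic elements is governed by amalgamation properties of finite structures \cite{Truss,KR}. For homeomorphism groups of continua, the subject has advanced one space at a time. We start from two results.

\begin{thm}[Hjorth \cite{Hjorth}]\label{thm:hjorth}
The open subgroup $\Homeo_+[0,1]$ of $\Homeo[0,1]$ has a generic element.
\end{thm}

\begin{thm}[Iyer \cite{Iyer}]\label{thm:iyer}
Let $K$ be the universal Knaster continuum. The open subgroup of $\Homeo(K)$ formed by the maps of degree one has a generic element.
\end{thm}

Generic homeomorphisms have also been found for the universal Wa\.zewski dendrite by Duchesne \cite{Duchesne}, and for the Cantor fan and the Lelek fan by Malicki \cite{Malicki}. The latter paper characterizes their existence by an amalgamation property of finite approximations, which then has to be verified for each space.

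In both theorems above, the open subgroup is the group $\Hz(X)$ of homeomorphisms isotopic to the identity (for $K$, see \cite{Kwapisz}). For any compact metric space $X$ this group has a canonical Polish topology, recalled in Section \ref{sec:crit}. Our goal is to settle the existence of generic elements in $\Hz(X)$ for all one-dimensional $X$.

Let $M$ be the set of points of $X$ that have an open neighborhood homeomorphic to $Z\times\R$ with $Z$ zero-dimensional, and let $S=X\setminus M$. The path components of $M$ are called \emph{leaves}. A union of leaves is \emph{orientable} if its leaves can be directed in a continuous way. Consider the following conditions.
\begin{itemize}
\item[(O)] No non-empty compact union of leaves is orientable.
\item[(A)] No non-degenerate continuum in $S$ is a Hausdorff limit of arcs in $M$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be a compact metric space of dimension at most one.
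\begin{enumerate}
\item $\Hz(X)$ has a dense conjugacy class if and only if \textup{(O)} holds.
\item $\Hz(X)$ has a comeager conjugacy class if and only if \textup{(O)} and \textup{(A)} hold. If \textup{(A)} fails, then every conjugacy class is meager.
\item If $\Hz(X)$ is non-trivial, then no diagonal conjugacy class of pairs is comeager.
\end{enumerate}
\end{thm}

Condition (A) holds whenever $S$ is totally disconnected. Condition (O) holds whenever $\check H^1(X)=0$, so for every tree-like continuum. Thus Theorems \ref{thm:hjorth} and \ref{thm:iyer} are cases in which $X$ is chainable and $S$ is finite. Both conditions also hold for every non-orientable minimal lamination with zero-dimensional transversals, such as the Plykin attractor. Condition (O) fails for the circle, for solenoids and for one-dimensional tiling spaces.

The theorem concerns $\Hz(X)$, and in general it does not decide the question for the full homeomorphism group. It does so, up to passing to an open subgroup, when there are countably many isotopy classes.

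\begin{cor}\label{cor:open}
Let $X$ be as above, and suppose that $\Hz(X)$ has countable index in $\Homeo(X)$. Then $\Homeo(X)$ has an open subgroup with a comeager conjugacy class if and only if \textup{(O)} and \textup{(A)} hold.
\end{cor}

The classical Knaster continuum is the member $K_2$ of the family of inverse limits $K_s$ of the tent maps $T_s(x)=\min(sx,s(1-x))$ on $[0,s/2]$. Write $c=1/2$. The \emph{core} of $T_s$ is the interval $[T_s^2c,T_sc]$.

\begin{cor}\label{cor:tent}
Let $\sqrt2<s\le2$. Then $\Homeo(K_s)$ has an open subgroup with a comeager conjugacy class if and only if the orbit of $c$ is not dense in the core.
\end{cor}

The critical orbit is finite for a dense set of slopes, and it is dense in the core for almost every slope \cite{BM}. So the conclusion of Theorem \ref{thm:iyer} holds for a dense set of slopes that has measure zero.

Part (3) of Theorem \ref{thm:main} cannot be improved to say that all classes of pairs are meager. Recall that a Polish group has \emph{ample generics} if for every $n$ it has a comeager diagonal conjugacy class of $n$-tuples.

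\begin{thm}\label{thm:circle}
For every $n$, countably many diagonal conjugacy classes cover a comeager subset of $\Homeo_+(S^1)^n$. Consequently the group $\Homeo_+(S^1)^{\N}\rtimes S_\infty$, which acts transitively on the continuum $(S^1)^{\N}$, has ample generics.
\end{thm}

We now describe the proof of Theorem \ref{thm:main}. The first step shows that, in dimension one, $M$ is exactly the set of points that an isotopy can move. This is in the spirit of the product neighborhoods for flows and regular families of curves \cite{Whitney,AM}, and we borrow Whitney's use of a size function on arcs. Under (O), every element of $\Hz(X)$ is then approximated by one that pushes forward along the arcs of a single box $Z\times[-1,1]$. These groups of interval homeomorphisms play the role of the dense union of copies of $\Homeo_+[0,1]$ in \cite{Iyer}. Under (A), the box can be chosen so that it cuts all leaves into short pieces. Whatever two nearby homeomorphisms do on those pieces can be placed side by side.

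Section \ref{sec:crit} contains the criterion for comeager orbits and the topology of $\Hz(X)$. Section \ref{sec:iso} describes the isotopies of a one-dimensional space, and Section \ref{sec:conj} studies the conjugacy action. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:circle} in Section \ref{sec:circle}.

\section{Comeager orbits and the isotopy group}\label{sec:crit}

Let a Polish group $\Gamma$ act continuously on a Polish space $Y$, and let $V\subseteq\Gamma$. We call a non-empty open set $U\subseteq Y$ \emph{$V$-transitive} if $V\cdot W_1\cap W_2\neq\emptyset$ for all non-empty open $W_1,W_2\subseteq U$. There is a dense orbit if and only if $Y$ is $\Gamma$-transitive. The following is a local form of Rosendal's criterion; see \cite[Proposition 3.2]{BYMT}.

\begin{lem}[Rosendal]\label{lem:ros}
\leavevmode
\begin{enumerate}
\item Suppose that, for every neighborhood $V$ of $1$, every non-empty open set contains a $V$-transitive set. Then countably many orbits cover a comeager set. If there is also a dense orbit, then one orbit is comeager.
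\item If an orbit meets an open set $U$ in a non-meager set, then $U$ contains a $V$-transitive set for every neighborhood $V$ of $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $U$ is $V$-transitive, then $V\cdot y$ is dense in $U$ for comeager many $y\in U$. So for comeager many $y\in Y$, all the sets $V\cdot y$ are somewhere dense. The orbit of such a point is non-meager. Otherwise it is covered by countably many closed nowhere dense sets, and by the Baire category theorem in $\Gamma$ one of them contains a set $gV\cdot y$. Orbits have the Baire property, so only countably many are non-meager. In the presence of a dense orbit, a non-meager orbit is comeager.

(2) Choose a neighborhood $V'$ of $1$ with $V'V'^{-1}\subseteq V$. The orbit is a countable union of sets $V'\cdot y$. One of them is dense in a non-empty open subset of $U$, and that subset is $V$-transitive.
\end{proof}

Let $(X,d)$ be a compact metric space, and write $d$ also for the supremum metric on $\Homeo(X)$. An \emph{isotopy} is a continuous path $(h_t)_{0\le t\le1}$ in $\Homeo(X)$ with $h_0=\id$. The \emph{track} of $x$ is the path $t\mapsto h_tx$, or its image. Isotopies form a Polish group under pointwise multiplication, and $\Hz(X)$ is the quotient by the closed normal subgroup of loops. We give $\Hz(X)$ the quotient topology, which is Polish. The sets
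\[
V_\e=\{h_1 : (h_t)\text{ is an isotopy and } \max_t d(h_t,\id)<\e\}
\]
are symmetric, form a neighborhood base at $1$, and satisfy $V_\e V_\delta\subseteq V_{\e+\delta}$. Every isotopy is a continuous path in $\Hz(X)$, so this group is connected.

\begin{lem}\label{lem:open}
If $\Hz(X)$ has countable index in $\Homeo(X)$, then it is open and its topology is the uniform one. No other open subgroup of $\Homeo(X)$ has a comeager conjugacy class.
\end{lem}

\begin{proof}
The subgroup $\Hz(X)$ is analytic and non-meager, so it is open by Pettis' theorem. The two Polish group topologies on it are comparable, hence equal. Every open subgroup contains the connected group $\Hz(X)$ as a clopen normal subgroup. A dense conjugacy class must meet this normal subgroup, and so must lie in it.
\end{proof}

\section{Isotopies of one-dimensional spaces}\label{sec:iso}

From now on $X$ is a compact metric space with $\dim X\le1$, and $G=\Hz(X)$. For the moment, $M$ denotes the open set of points moved by some element of $G$, and a \emph{leaf} is a $G$-orbit in $M$. We give a leaf its quotient topology from $G$, in which the sets $V_\e x$ form a neighborhood base at $x$. Proposition \ref{prop:box} shows that these definitions agree with those of the introduction.

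\subsection{The points that move}

\begin{lem}\label{lem:arc}
If $x$ is an interior point of an arc $A\subseteq X$, then $V_\e x\subseteq A$ for small $\e$.
\end{lem}

\begin{proof}
Let $a,b$ be the endpoints of $A$, and let $2\e\le d(x,\{a,b\})$. Suppose that an isotopy stays within $\e$ of the identity and that $h_1x\notin A$. Let $C$ be the union of $A$ and the tracks of $a$ and $b$. Then $h_1x\notin C$, so some subarc of $h_1A$ around $h_1x$ misses $C$. Define a map $f:C\cup h_1A\to S^1$ that winds once along this subarc and is constant elsewhere. Since $\dim X\le 1$, it extends continuously to $X$. Now $(y,t)\mapsto f(h_ty)$ is defined on the square $A\times[0,1]$ and has degree $\pm1$ on its boundary, which is impossible.
\end{proof}

\begin{lem}\label{lem:leaf}
Every leaf is homeomorphic to a line or a circle.
\end{lem}

\begin{proof}
The leaf contains a non-constant track $\tau(t)=h_tx$, and this track contains an arc $A$. Let $y$ be an interior point of $A$, and let $\e>0$. If $\tau(t_0)=y$ and $t$ is close to $t_0$, then $\tau(t)=h_th_{t_0}^{-1}y\in V_\e y$. By compactness, $V_\e y$ contains a neighborhood of $y$ in the track, and so in $A$. Together with Lemma \ref{lem:arc}, this shows that $A$ without its endpoints is open in the leaf, and that the two topologies agree on it. The leaf is homogeneous, connected, separable and metrizable, so it is a line or a circle.
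\end{proof}

A \emph{leaf arc} is an arc in the topology of a leaf. Tracks are paths in that topology. Hence a track that starts in a leaf arc and avoids its endpoints stays in it. The next lemma says that leaves cannot fold as they approach a leaf.

\begin{lem}\label{lem:fold}
For each $j$, let $A_j$ be either a leaf arc with endpoints $p_j,q_j$, or a circle leaf with a chosen point $p_j=q_j$. Suppose that $p_j\to p$, that $q_j\to q$, and that $A_j$ converges in the Hausdorff metric to a subset $A'$ of a leaf arc $A$. Then $A'$ is the (possibly degenerate) subarc of $A$ between $p$ and $q$.
\end{lem}

\begin{proof}
The set $A'$ is a subcontinuum of $A$ containing $p$ and $q$. If the conclusion fails, it has an endpoint $z\notin\{p,q\}$. Let $2\e<d(z,\{p,q\})$. As $V_\e z$ is a neighborhood of $z$ in its leaf, there is an isotopy within $\e$ of the identity with $h_1z\notin A'$. Choose $z_j\in A_j$ converging to $z$. For large $j$ the track of $z_j$ avoids $p_j$ and $q_j$, so $h_1z_j\in A_j$. In the limit $h_1z\in A'$, a contradiction.
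\end{proof}

\begin{prop}\label{prop:box}
A point lies in $M$ if and only if it has an open neighborhood homeomorphic to $Z\times\R$ with $Z$ zero-dimensional. The leaves are the path components of $M$, and every arc in $M$ is a leaf arc.
\end{prop}

\begin{proof}
In a neighborhood $Z\times\R$ we can push along the lines over a compact open subset of $Z$. So its points lie in $M$, and each line $\{z\}\times\R$ lies in a leaf. Since a path in $Z\times\R$ stays in one line, it remains only to find such a neighborhood of a given $x\in M$.

We first find a continuous function near $x$ that is injective on leaf arcs. Choose an isotopy $(k_t)$ with $k_1x\ne x$ such that the track of $x$ is a leaf arc. Let $T(y)$ be the track of $y$. It depends continuously on $y$ in the Hausdorff metric. If there were points $y_j\to x$ with $T(y_j)$ a circle leaf, then Lemma \ref{lem:fold} with $p_j=q_j=y_j$ would give $T(x)=\{x\}$. So $T(y)$ is a leaf arc for all $y$ near $x$. Let $A(y)$ be its subarc between $k_1y$ and $y$. By Lemma \ref{lem:fold} again, $A(y)$ depends continuously on $y$.

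Choose a closed neighborhood $E$ of $k_1x$, and an open neighborhood $W$ of $x$ on which $A$ is defined, with $W\cap E=\emptyset$ and $k_1W\subseteq E$. Let $\mu$ be a Whitney map, that is, a continuous strictly increasing real function on the non-empty closed subsets of $X$. Put
\[
F(y)=\mu(A(y)\cup E),\qquad y\in W.
\]
We claim that $F$ takes different values at the endpoints of any leaf arc in $W$. Lift the arc to an interval $I$ in the universal cover $\R$ of its leaf. Lift the isotopy as well, and call the lift of $k_1$ simply $k$. The intervals $kI$ and $I$ are disjoint, because they project into $E$ and $W$. Orient $\R$ so that $kI$ is to the left of $I=[y,z]$, and use the same letters for the projections of $y$ and $z$. Then $A(y)$ and $A(z)$ are the injective images of $[ky,y]$ and $[kz,z]$, and $[ky,kz]$ projects into $E$. So $A(y)\cup E\subseteq A(z)\cup E$, and the point $z$ lies only in the larger set. Hence $F(y)<F(z)$.

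Thus $F$ is injective on every leaf arc in $W$. In particular $W$ contains no circle leaf, and the union of two intersecting leaf arcs in $W$ is a leaf arc. Subtract a constant so that $F(x)=0$. Choose two isotopies whose tracks at $x$ lie in $W$, one ending where $F>0$ and one where $F<0$. Let $R(y)$ be the union of the two tracks of $y$. There are $\eta>0$ and an open neighborhood $W_1$ of $x$ such that $R(y)\subseteq W$ and $F(R(y))\supseteq[-\eta,\eta]$ for $y\in W_1$. For $|s|\le\eta$, let $\theta(y,s)$ be the unique point of the leaf arc $R(y)$ at which $F=s$. Uniqueness and the continuity of $R$ make $\theta$ continuous.

Let $Z$ be a compact neighborhood of $x$ in $W_1\cap F^{-1}(0)$. If $R(z)$ meets $R(z')$ for $z,z'\in Z$, then $z$ and $z'$ lie on one leaf arc in $W$, so $z=z'$. Hence $\theta$ embeds $Z\times[-\eta,\eta]$ in $X$. For $y$ near $x$ we have $\theta(y,0)\in Z$ and $y=\theta(\theta(y,0),F(y))$, so the image is a neighborhood of $x$. Finally, $\dim(Z\times[-\eta,\eta])=\dim Z+1$, so $Z$ is zero-dimensional. A small open rectangle around $x$ is the required neighborhood.
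\end{proof}

\subsection{Boxes}
A \emph{box} is an embedding $B:Z\times[-1,1]\to M$, with $Z$ compact, zero-dimensional and possibly empty, such that $B^\circ=B(Z\times(-1,1))$ is open. We identify $B$ with its image. Its \emph{plaques} are the arcs $B(\{z\}\times[-1,1])$, its \emph{ends} are their endpoints, and its \emph{central slice} is $B(Z\times\{0\})$. The \emph{forward} direction on a plaque is that of the second coordinate. Finite disjoint unions of boxes are boxes, and so are images of boxes under homeomorphisms.

An element of $V_\e$ moves each point along a path of diameter less than $2\e$ in its leaf. So elements close to $1$ move the points of a compact subset of $B^\circ$ only slightly, and within their plaques. We use this without comment to see that various conditions are open in $G$.

We measure length along leaves as follows. Take a locally finite family of boxes whose parts $\{|t|<1/2\}$ cover $M$, and add up the measures $\max(0,3/4-|t|)\,dt$ on their plaques. In any box, the length of a subarc of a plaque depends continuously on its endpoints. From every point one can travel a fixed positive length in each direction, so leaves are complete and circle leaves have lengths bounded away from $0$.

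Let $\pi:\widehat M\to M$ be the double cover by points equipped with a direction along their leaf. Write $\bar\xi$ for $\xi$ with the direction reversed. Traveling length $s$ defines a continuous flow $\xi\mapsto\xi+s$ on $\widehat M$, with $\overline{\xi+s}=\bar\xi-s$.

\begin{lem}\label{lem:boxes}
\leavevmode
\begin{enumerate}
\item Every arc in $M$ is a plaque of a box contained in any given neighborhood of the arc. The plaques of any box can be prolonged at both ends, by arbitrarily small arcs, to form a larger box.
\item Let $C\subseteq M$ be a compact set that contains no leaf, and let $O\supseteq C$ be open. Then there is a box $B\subseteq O$ with $C\subseteq B^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a box $B$, let $\xi_z$ be the point $B(z,0)$ with the forward direction. The map $(z,s)\mapsto\pi(\xi_z+s)$ is a local homeomorphism near $Z\times\{0\}$. Since the flow acts by homeomorphisms, it is a local homeomorphism on all of $Z\times\R$. A local homeomorphism that is injective on a compact set is injective on a neighborhood of it. Apply this to the set that parametrizes the given box, or the given arc; in the second case take a box whose central slice meets the arc.

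(2) The set $C$ contains no half-leaf, since it would then contain the limit set of that half-leaf, which is a union of leaves. So each point of $C$ is interior to an arc in $M$ with endpoints outside $C$. By (1), $C$ is covered by finitely many boxes $B_i$ whose ends miss $C$. The sets $C_i=(C\cap B_i)\setminus\bigcup_{j<i}B_j$ are compact and pairwise disjoint. Choose pairwise disjoint open sets $O_i$ with $C_i\subseteq O_i\subseteq O\cap B_i^\circ$.

On one plaque of $B_i$, we can cover $C_i$ by the interiors of finitely many disjoint closed intervals in $O_i$. The same intervals work over a clopen neighborhood of that plaque. A finite clopen partition of the set of plaques therefore gives a box in $O_i$ whose interior contains $C_i$. Take the union over $i$.
\end{proof}

\subsection{Displacements}
A \emph{displacement} is a continuous function $\phi:\widehat M\to\R$ with the following properties:
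\begin{itemize}
\item $\phi(\bar\xi)=-\phi(\xi)$ for all $\xi$;
\item for each $\xi$, the map $s\mapsto s+\phi(\xi+s)$ is an increasing homeomorphism of $\R$;
\item the segment $\pi(\xi+[0,\phi(\xi)])$ has diameter tending to $0$ as $\pi\xi$ tends to $S$.
\end{itemize}
Here an interval is the set of numbers between its endpoints, in either order. A displacement defines a continuous bijection $g_\phi$ of $X$, which fixes $S$ and satisfies $g_\phi(\pi\xi)=\pi(\xi+\phi(\xi))$.

Convex combinations of displacements are displacements. So $(g_{t\phi})$ is an isotopy, and $g_\phi\in G$. Interpolating between two displacements in the same way gives
\begin{equation}\label{eq:close}
\sup_\xi\,\diam\pi\bigl(\xi+[\phi(\xi),\phi'(\xi)]\bigr)<\e
\quad\Longrightarrow\quad g_{\phi'}\in V_\e\, g_\phi .
\end{equation}
Conversely, every $g\in G$ is of the form $g_\phi$. Indeed, take an isotopy ending at $g$ and lift the track of $\pi\xi$ through $s\mapsto\pi(\xi+s)$, starting at $0$. Let $\phi(\xi)$ be the endpoint of the lift. The third property holds because the segment lies in the track, and tracks near $S$ are small.

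We say that $g\in G$ is \emph{compactly supported} if it is $g_\phi$ for a displacement with compact support. We write $\med$ for the median of three numbers. The median of three increasing homeomorphisms of $\R$ is again one.

\begin{lem}\label{lem:compact}
The compactly supported elements are dense in $G$.
\end{lem}

\begin{proof}
Fix $\phi$ and $\e>0$. Choose a compact $C\subseteq M$ outside which the segments of $\phi$ have diameter less than $\e/2$. Choose a continuous compactly supported $\chi:M\to[0,\infty)$ with $\chi\circ\pi\ge|\phi|$ over $C$. Put
\[
\psi(\xi)=\max_{s\in\R}\,\max\bigl(0,\ \chi(\pi(\xi+s))-|s|/2\bigr).
\]
This function is continuous and compactly supported, is $1/2$-Lipschitz along the flow, and satisfies $\psi(\bar\xi)=\psi(\xi)$. Hence $\phi'=\med(\phi,-\psi,\psi)$ is a compactly supported displacement. It equals $\phi$ over $C$, and it lies between $0$ and $\phi$ everywhere. Now apply \eqref{eq:close}.
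\end{proof}

\section{The conjugacy action of $\Hz(X)$}\label{sec:conj}

A homeomorphism $g$ is \emph{supported in the box} $B$ if it is the identity outside $B^\circ$ and preserves each plaque. By linear interpolation in the plaques, $g\in G$. Moreover $g\in V_\e$ if, for every $y\in B$, the subarc of the plaque between $y$ and $gy$ has diameter less than $\e$. We call $g$ a \emph{$B$-bump} if in addition it moves every point of $B^\circ$ forward. For every box $B$ there are $B$-bumps arbitrarily close to $1$. A \emph{bump} is a $B$-bump for some $B$.

\subsection{Approximation by bumps}

\begin{lem}\label{lem:bumps}
If \textup{(O)} holds, then the bumps are dense in $G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, it is enough to approximate $g_\phi$ when $\phi$ has compact support. For $\delta>0$, consider the compact set $C=\pi\{|\phi|\ge\delta\}$. The union of the leaves contained in $C$ is compact, and it is oriented by the direction in which $\phi$ is positive. By (O), it is empty.

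Lemma \ref{lem:boxes} now gives a box $B\subseteq\pi\{\phi\ne0\}$ with $C\subseteq B^\circ$. After reversing a clopen set of plaques, we may assume that $\phi$ is positive in the forward direction of $B$. The displacement $\phi'=\med(0,\phi-\delta,\phi+\delta)$ vanishes off $\pi^{-1}C$. So $g_{\phi'}$ is supported in $B$ and moves no point backward. Its product with any $B$-bump is a $B$-bump. Finally, $g_{\phi'}\to g_\phi$ as $\delta\to0$, by \eqref{eq:close}.
\end{proof}

\subsection{Placing two elements side by side}
The next lemma says that changes made inside short plaques do not matter, up to approximation and a small conjugacy.

\begin{lem}\label{lem:merge}
Let $f\in G$ be the identity on an open set $O\subseteq M$. For $i=1,2$, let $k_i$ be supported in a box $D_i\subseteq O$ whose plaques have diameter less than $\e$, and let $W_i$ be a neighborhood of $fk_i$. Then $hW_1h^{-1}\cap W_2\neq\emptyset$ for some $h\in V_{2\e}$.
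\end{lem}

\begin{proof}
Prolong $D_i$ to a box $D_i^+\subseteq O$ whose plaques still have diameter less than $\e$. Let $T_i$ be the central slice of $D_i^+$. We may assume that $T_1\cap T_2=\emptyset$. Indeed, $T_1$ contains no arc, so each plaque of $D_2^+$ has an interior point outside $T_1$. We can choose its coordinate to be locally constant in the plaque, and then reparametrize.

Let $u_i$ be supported in $D_i^+$ and act by $t\mapsto t^3$ on each plaque. All powers of $u_i$ lie in $V_\e$ and commute with $f$. The boxes $u_i^ND_i$ shrink to $T_i$ as $N\to\infty$, so they are disjoint for large $N$. Put
\[
f_N=f\cdot u_1^Nk_1u_1^{-N}\cdot u_2^Nk_2u_2^{-N}.
\]
For large $N$ the three factors commute. We have $u_1^{-N}f_Nu_1^N=fk_1e_N$, where $e_N$ is supported in the box $u_1^{-N}u_2^ND_2$.

On compact subsets of $X\setminus T_1$, the maps $u_1^{-N}$ converge uniformly to a continuous map. The limit collapses each half-plaque of $D_1^+$ to its end and fixes everything else. For large $N$, the plaques of $u_2^ND_2$ lie in a fixed compact subset of $X\setminus T_1$, and their diameters tend to $0$ uniformly. So the same is true of the diameters of their images under $u_1^{-N}$. Hence $e_N\to1$ in $G$, and $u_1^{-N}f_Nu_1^N\in W_1$ for large $N$.

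By symmetry, $u_2^{-N}f_Nu_2^N\in W_2$ for large $N$. Take $h=u_2^{-N}u_1^N$.
\end{proof}

\section{The main theorem}\label{sec:main}

By compactness of the hyperspace of $X$, condition (A) is equivalent to the following statement: for each $\e>0$, there is a neighborhood of $S$ in which every arc of $M$ has diameter less than $\e$.

\subsection{The two obstructions}

\begin{lem}\label{lem:notO}
If \textup{(O)} fails, then $G$ has no dense conjugacy class.
\end{lem}

\begin{proof}
Let $N$ be a non-empty compact oriented union of leaves. The elements with no fixed point in $N$ form an open conjugation-invariant set. This set is non-empty. To see this, cover $N$ by the interiors of finitely many boxes whose forward directions agree with the orientation on $N$, and multiply together one small bump for each box. The product moves each point of $N$ forward by a positive length, smaller than the length of any circle leaf.

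On the other hand, fix an arc $J\subseteq N$. The elements that map $J$ into $J$ minus its endpoints form a non-empty open set, and each of them has a fixed point in $N$. No conjugacy class meets both open sets.
\end{proof}

\begin{lem}\label{lem:notA}
If \textup{(A)} fails, then every conjugacy class of $G$ is meager.
\end{lem}

\begin{proof}
There is $\e>0$ such that every neighborhood of $S$ contains an arc of $M$ whose endpoints are at distance at least $8\e$. By Lemma \ref{lem:ros}, it is enough to show that no non-empty open set $U$ is $V_\e$-transitive.

Take a compactly supported $g_0\in U$ and such an arc $J$ outside its support. Order $J$, and choose $x\in J$ at distance at least $4\e$ from both endpoints. For $m=1,2$, let $J_m$ be the component of $x$ in $\{y\in J: d(x,y)\le m\e\}$. Let $W_+$ be the set of $g\in U$ such that, for all $y\in J_1$, the point $gy$ lies in the interior of $J_2$ relative to $J$ and $gy>y$. Define $W_-$ in the same way with $gy<y$. These sets are open. They are non-empty, because we can multiply $g_0$ by a small bump, or its inverse, on a box that has $J$ as a plaque and misses the support of $g_0$.

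An isotopy within $\e$ of the identity keeps $x$ in $J_1$ and keeps $J_2$ in $J$. So each $h\in V_\e$ satisfies $hx\in J_1$, and $h^{-1}$ maps $J_2$ increasingly into $J$. If $g\in W_+$, then $ghx>hx$ in $J_2$, and so $h^{-1}ghx>x$. Hence $h^{-1}gh\notin W_-$.
\end{proof}

\subsection{A box that cuts all leaves into short pieces}
Under (O) there are no circle leaves. It therefore makes sense to say in which direction an element of $G$ moves a point along its leaf. The \emph{middle} of a box $B$ is the set $B(Z\times[-1/2,1/2])$.

\begin{lem}\label{lem:adapted}
Assume \textup{(O)} and \textup{(A)}. For every non-empty open $U\subseteq G$ and every $\e>0$, there are $g\in U$ and a box $B$ such that:
\begin{enumerate}
\item every arc in $M$ that misses $B(Z\times(-1/2,1/2))$ has diameter less than $\e$;
\item $g$ moves every point of the middle of $B$ forward, and every end of $B$ backward.
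\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=\e/5$. We first find a compact zero-dimensional $C\subseteq M$ that meets every arc in $M$ of diameter at least $\delta$. By (A), choose $r<\delta$ so that the arcs of $M$ in the $2r$-neighborhood of $S$ have diameter less than $\delta$. Cover $X$ by finitely many open sets of diameter less than $r$ with boundaries of dimension at most $0$. Let $C$ consist of the points of these boundaries at distance at least $r$ from $S$, or of all of them if $S=\emptyset$. An arc in $M$ of diameter at least $\delta$ contains a point at distance at least $2r$ from $S$. It cannot lie in one member of the cover, so it leaves a member containing that point, and it does so through $C$.

By Lemma \ref{lem:bumps}, $U$ contains a $D$-bump for some box $D$. Prolong $D$ to $D^+$ by arcs of diameter less than $\delta$. By Lemma \ref{lem:boxes}, there is a box $D'$ disjoint from $D$ whose interior contains $C\setminus(D^+)^\circ$. Put $E=D\cup D'$. Multiplying by a small $D'$-bump, we get an $E$-bump $g_1\in U$. An arc that misses $E^\circ$ can meet $(D^+)^\circ$ only in two terminal pieces, each of diameter less than $\delta$, and the rest of it misses $C$. So its diameter is less than $3\delta$.

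Prolong $E$ slightly to a box $B$, and prolong $B$ to a box $B^+$. Choose the coordinate on $B$ so that its middle lies in $E^\circ$ and the two remaining parts of each plaque have diameter less than $\delta$. Removing terminal pieces as before gives (1). The set $B^+\setminus E^\circ$ is a box whose interior contains the ends of $B$. Multiply $g_1$ by the inverse of a small bump on this box to get $g\in U$ satisfying (2).
\end{proof}

\subsection{Proof of parts (1) and (2)}
By Lemmas \ref{lem:notO} and \ref{lem:notA}, only sufficiency remains. Assume (O). Any two non-empty open sets contain bumps. Lemma \ref{lem:merge}, with $f=1$, $O=M$ and $\e>\diam X$, shows that a conjugate of one set meets the other. So $G$ has a dense conjugacy class.

Now assume (A) as well. Given $U$ and $\e$, take $g$ and $B$ from Lemma \ref{lem:adapted}. By Lemma \ref{lem:ros}, it is enough to find a $V_{4\e}$-transitive neighborhood $U'\subseteq U$ of $g$. Condition (2) of Lemma \ref{lem:adapted} is open, and we require it throughout $U'$. We will shrink $U'$ once more below, in a way that depends only on $g$, $B$ and $\e$.

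Let $W_1,W_2\subseteq U'$ be non-empty and open, and choose a $B_i$-bump $g_i\in W_i$. The middle of each plaque of $B$ is moved forward by $g_i$, so it lies in the interior of one plaque of $B_i$. That plaque contains no point moved in the opposite direction, so it lies strictly inside the plaque of $B$. A plaque of $B_i$ thus meets the middle of $B$ if and only if it meets the open set $B(Z\times(-1/2,1/2))$. Such plaques therefore form a clopen family, and they make up a box
\[
B_i'=\{B(z,t):\alpha_i(z)\le t\le\beta_i(z)\},\qquad -1<\alpha_i<-\tfrac12,\quad \tfrac12<\beta_i<1 .
\]
The functions $\alpha_i,\beta_i$ are continuous, because $B_i'$ is compact and $(B_i')^\circ$ is open. Let $D_i=B_i\setminus B_i'$, and write $g_i=f_ik_i$, where $f_i$ is a $B_i'$-bump and $k_i$ is a $D_i$-bump.

We construct $h$, supported in $B$, with $hf_1h^{-1}=f_2$. Work on the plaque over $z$, identified with $[-1,1]$. Let $\lambda$ be the increasing affine map from $[0,f_1(0)]$ onto $[0,f_2(0)]$, and put
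\[
h=f_2^m\circ\lambda\circ f_1^{-m}\quad\text{on }[f_1^m(0),f_1^{m+1}(0)],\qquad m\in\mathbb Z.
\]
Let $h$ map $[-1,\alpha_1(z)]$ and $[\beta_1(z),1]$ affinely onto $[-1,\alpha_2(z)]$ and $[\beta_2(z),1]$. By Dini's theorem, $f_i^m(0)$ tends to $\beta_i(z)$ as $m\to+\infty$ and to $\alpha_i(z)$ as $m\to-\infty$, uniformly in $z$. So $h$ is a homeomorphism. It satisfies $hB_1'=B_2'$ and $hf_1h^{-1}=f_2$.

Next we check that $h$ is small. There is $N$ such that $g^N(0)>1/2$ and $g^{-N}(0)<-1/2$ on every plaque of $B$. For $g_1,g_2$ near $g$, the formula for $h$ on the middle of $B$ involves only exponents $|m|\le N$. Hence $h$ tends to the identity uniformly on the middle as $g_1,g_2\to g$. We choose $U'$ so small that $h$ moves each point of the middle along an arc of diameter less than $\e$. The parts $[-1,-1/2]$ and $[1/2,1]$ of a plaque have diameter less than $\e$, by Lemma \ref{lem:adapted}(1). Since $h$ is increasing on plaques, it moves every point along an arc of diameter less than $2\e$. So $h\in V_{2\e}$.

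We now have
\[
hg_1h^{-1}=f_2\cdot hk_1h^{-1},\qquad g_2=f_2k_2 .
\]
The boxes $hD_1$ and $D_2$ lie in $O=M\setminus B_2'$, where $f_2$ is the identity. They miss the middle of $B$, so their plaques have diameter less than $\e$. By Lemma \ref{lem:merge}, some $h'\in V_{2\e}$ conjugates $hW_1h^{-1}$ to a set that meets $W_2$. As $h'h\in V_{4\e}$, the set $U'$ is $V_{4\e}$-transitive. \qed

\subsection{Proof of part (3)}
Assume $M\neq\emptyset$. By Lemma \ref{lem:notO} we may assume (O), so all leaves are lines.

\medskip
\textbf{Case 1:} there is a non-empty compact union of leaves $N$. We show that no class of pairs is dense. Let $U_1$ be the set of pairs $(a,b)$ for which there is a $b$-orbit in $N$ with four points, taken in the order of the orbit, that $a$ moves in alternating directions. This set is non-empty, open and conjugation-invariant. We find a non-empty open set disjoint from it.

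Cover $N$ by the interiors of finitely many boxes, and apply Lemma \ref{lem:boxes}(2) to the union of their central slices. The central slice $T$ of the resulting box cuts the leaves of $N$ into intervals whose lengths lie between two positive constants. Let $L$ exceed these lengths, and let $\ell(y)$ be the minimum of $L$ and the distance from $y$ to $T$ along the leaf. The function $\ell$ is continuous on $M$. For small $\eta>0$,
\[
\phi(\xi)=\tfrac14\bigl(\ell(\pi(\xi+\eta))-\ell(\pi(\xi-\eta))\bigr)
\]
is a compactly supported displacement. On $N$, the map $g_\phi$ fixes $R=T\cap N$ and the set $P$ of midpoints of the intervals, and it moves all other points toward $P$.

The set $R\cup P$ is compact and zero-dimensional, so it lies in the interior of a box $D$. Let $a$ be a $D$-bump. Let $Q_R$ and $Q_P$ be the sets of points within length $r$ of $R$ and of $P$. We take $r$ so small that together they are a disjoint union of arcs in $D^\circ$. For a high power $b$ of $g_\phi$, the following hold with room to spare, and so persist for all nearby pairs:
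\begin{itemize}
\item $a$ moves all points of each of these arcs in one direction;
\item $b$ maps each arc of $Q_P$ into itself, and $b^{-1}$ maps each arc of $Q_R$ into itself;
\item $b$ maps $N\setminus Q_R$ into $Q_P$.
\end{itemize}
For such a pair, a $b$-orbit in $N$ consists of points in one arc of $Q_R$, followed by at most one other point, followed by points in one arc of $Q_P$. The direction of $a$ changes at most twice along it. So the pair is not in $U_1$.

\medskip
\textbf{Case 2:} there is no such $N$. Then no half-leaf lies in a compact subset of $M$. We adapt Hodkinson's argument for $\mathrm{Aut}(\mathbb Q,<)$; see \cite{Truss2}. Identify one leaf with $\R$. Let $U$ be the open set of pairs $(a,b)$ such that $ax>x$ on $[-1,1]$ and $a(2)<2$. For these pairs put $p(a)=\lim_m a^m(0)\in(1,2)$. Choose $\e$ with $V_\e\cdot0\subseteq[-1,1]$. If $h\in V_\e$ conjugates $(a,b)\in U$ to another pair in $U$, then $p(hah^{-1})=hp(a)$. So for any word $w$ in $a$ and $b$, the sign of $a(wp)-wp$ is the same for both pairs. By Lemma \ref{lem:ros}, it is enough to show that in every non-empty open $U'\subseteq U$, for some $w$, each sign occurs on a non-empty open set.

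Choose a compactly supported pair $(a,b)\in U'$, and an interval $J=[q,q']$ with $q>2$ outside both supports. By Lemma \ref{lem:boxes}(1), a homeomorphism of an arc that is close to the identity extends, through a box, to an element of $G$ close to $1$. So after a small perturbation on a long arc of our leaf, we may assume that:
\begin{itemize}
\item $p=p(a)$ is an isolated attracting fixed point of $a$, and $a$ is the identity on $J$;
\item $a$ and $b$ have no common fixed point in $[0,q']$, and $b^{\pm1}(q)<q'$.
\end{itemize}
Starting at $p$, repeatedly apply whichever of $a^{\pm1},b^{\pm1}$ gives the largest value. The resulting increasing sequence has no limit in $[0,q']$. Its first term beyond $q$ is a point $wp$ in the interior of $J$.

Now perturb $a$ slightly near $wp$, leaving it unchanged on $[-1,q]$, so that it moves $wp$ forward, or so that it moves $wp$ backward. This changes neither $p$ nor $wp$. The function $p(\cdot)$ is continuous at both new elements, because $p$ is an isolated attracting fixed point. So both signs occur on non-empty open subsets of $U'$. \qed

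\subsection{Proofs of the corollaries}
Corollary \ref{cor:open} follows from Theorem \ref{thm:main} and Lemma \ref{lem:open}. For the other corollary we need a fact stated in the introduction.

\begin{lem}\label{lem:acyclic}
If $\check H^1(X)=0$, then \textup{(O)} holds.
\end{lem}

\begin{proof}
Otherwise there is a minimal non-empty compact oriented union of leaves $N$. Take a box that meets $N$ and whose forward direction agrees with the orientation on $N$. Map $X$ to the circle by winding once along each plaque, and by a constant outside the box. This map has a continuous, hence bounded, lift to $\R$. But a forward half-leaf of $N$ crosses the box infinitely often, always forward, so the lift is unbounded along it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tent}]
Bruin and \v Stimac \cite{BS} proved that for $\sqrt2<s\le2$, every homeomorphism of $K_s$ is isotopic to a power of the shift. So Corollary \ref{cor:open} applies. Since $K_s$ is chainable, (O) holds by Lemma \ref{lem:acyclic}. It remains to decide (A).

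Let $P$ be the closure of $\{0\}\cup\{T_s^mc:m\ge1\}$. Suppose that a coordinate $x_n$ of $x\in K_s$ lies outside $P$, and let $J$ be a closed interval around $x_n$ that misses $P$. Every component of $T_s^{-m}J$ maps homeomorphically onto $J$. So the points whose $n$th coordinate is in $J$ form a product of $J$ with a compact zero-dimensional set, and $x\in M$. Thus all coordinates of points of $S$ lie in $P$.

Suppose that the orbit of $c$ is not dense in the core. The set $P$ is forward invariant, and every non-degenerate subinterval of the core has an iterate equal to the core. So $P$ contains no interval. Then $S$ is totally disconnected and (A) holds.

Suppose that the orbit of $c$ is dense in the core, so that $s<2$. Let $K_s'\subseteq K_s$ be the inverse limit of the core. By a theorem of Raines \cite{Raines} (see also \cite{AABC}), a point of $K_s'$ whose coordinates all lie in $\omega(c)$ has no neighborhood in $K_s'$ that is a product of a zero-dimensional set and an open arc. Here this applies to every point of $K'_s$. The set $K_s'$ is invariant under isotopies, so it meets any box in a union of plaques. Hence $K_s'\subseteq S$.

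The complement $K_s\setminus K_s'$ is a ray whose limit set is $K_s'$. Each point of the ray other than its endpoint has a coordinate in $(0,T_s^2c)$, and so lies in $M$. The tails of the ray contain arcs of a fixed positive diameter in every neighborhood of $K_s'$. So (A) fails.
\end{proof}

\section{Tuples of circle homeomorphisms}\label{sec:circle}

We prove Theorem \ref{thm:circle}. The tools are ping-pong and semiconjugacy \cite{Ghys}. The local rigidity of ping-pong actions on the circle is known; see \cite{MR}. The points here are that these actions are dense, and that their rigidity gives Rosendal's condition. Write $H=\Homeo_+(S^1)$, with $S^1=\R/\mathbb Z$, and identify $n$-tuples with actions of the free group $F$ of rank $n$.

\begin{proof}[Proof of the first assertion]
Let $U\subseteq H^n$ be open, let $(g_1,\dots,g_n)\in U$, and let $\e>0$. For each $i$, choose finite sets $R_i$ and $A_i$ that alternate around the circle. We choose them so that the $2n$ sets $R_i$, $g_iA_i$ are pairwise disjoint, and so fine that $(g_iu_i)_i\in U$ whenever each $u_i\in H$ fixes $R_i$ pointwise. Choose a finite set $E$, disjoint from these $2n$ sets, whose complementary arcs have length less than $\e$. Let $Q_i^-$ and $Q_i^+$ be closed neighborhoods of $R_i$ and $g_iA_i$, all pairwise disjoint and disjoint from $E$.

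Let $u_i$ fix $R_i\cup A_i$ and move all other points toward $A_i$. For large $N$, the elements $a_i=g_iu_i^N$ satisfy the open conditions
\begin{equation}\label{eq:pp}
a_i(S^1\setminus\inte Q_i^-)\subseteq\inte Q_i^+ .
\end{equation}
Lift the $a_i$ to homeomorphisms of $\R$ commuting with integer translations. Let $U'\subseteq U$ be a small uniform ball around this lifted tuple, on which \eqref{eq:pp} holds. The set $U'$ is convex. We show that it is $V$-transitive, where $V$ is the closed $\e$-ball around $1$. Lemma \ref{lem:ros} then finishes the proof.

Let $\widetilde E\subseteq\R$ be the preimage of $E$. By \eqref{eq:pp}, for $\rho\in U'$ a non-trivial reduced word maps $E$ into one of the sets $Q_i^\pm$. So the points $\rho(\gamma)e$, for $(\gamma,e)\in F\times\widetilde E$, are pairwise distinct. Since $U'$ is connected, their order does not depend on $\rho$. Given $\rho_1,\rho_2\in U'$, put
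\[
f(x)=\sup\{\rho_2(\gamma)e:\ \rho_1(\gamma)e\le x\}.
\]
This function is non-decreasing, commutes with integer translations, and satisfies $f\rho_1(\gamma)=\rho_2(\gamma)f$. It fixes $\widetilde E$ pointwise, so $|f(x)-x|\le\e$.

Let $C\subseteq\R^2$ be the graph of $f$ with its jumps filled in by vertical segments. It is invariant under $\sigma=\rho_1\times\rho_2$, and $\tau(x,y)=(x+y)/2$ maps it homeomorphically onto $\R$. Let $\pi_1,\pi_2$ be the coordinate projections. For $0<\eta<1$, the maps $h_i=(1-\eta)\pi_i+\eta\tau$ are homeomorphisms $C\to\R$ that turn translation by $(1,1)$ into translation by $1$. They converge uniformly to $\pi_i$ as $\eta\to0$, and $\pi_i\sigma=\rho_i\pi_i$. Hence $h_i\sigma h_i^{-1}\to\rho_i$. These two actions are conjugate by $h_2h_1^{-1}$, which is within $\e$ of the identity. So $U'$ is $V$-transitive.
\end{proof}

\begin{proof}[Proof of the second assertion]
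An $n$-tuple in $H^\N\rtimes S_\infty$ consists of an action $\sigma$ of $F$ on $\N$ and an element $\kappa\in(H^\N)^n$. For comeager many $\sigma$, all orbits are finite and every finite transitive $F$-set occurs infinitely often. Fix such a $\sigma$.

Let $O$ be an orbit. The stabilizer of a point of $O$ is free of some finite rank $m$, and $\kappa|_O\in(H^O)^n$ determines a homomorphism from this stabilizer to $H$. Choose a spanning tree in the Schreier graph of $O$. After a change of variables, the resulting map $(H^O)^n\to H^m$ is a coordinate projection. Two elements are conjugate under $H^O$ exactly when their images are conjugate under $H$. By the first assertion, countably many non-meager $H^O$-orbits cover a comeager subset of $(H^O)^n$. Fix one such list for each isomorphism type of $O$.

The restrictions of $\kappa$ to different orbits are independent coordinates. So for comeager many $\kappa$, every restriction belongs to a class on the appropriate list, and every listed class occurs infinitely often. Any two tuples $(\sigma,\kappa)$ of this kind are conjugate: match their orbits according to type and class. Their conjugacy class is Borel, so it is comeager by the Kuratowski--Ulam theorem.
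\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~M. Aarts and M. Martens, \emph{Flows on one-dimensional spaces}, Fund. Math. 131 (1988), 53--67.

\bibitem{AABC} L. Alvin, A. Anu\v si\'c, H. Bruin and J. \v Cin\v c, \emph{Folding points of unimodal inverse limit spaces}, Nonlinearity 33 (2020), 224--248.

\bibitem{BYMT} I. Ben Yaacov, J. Melleray and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017), 67--77.

\bibitem{BM} K. Brucks and M. Misiurewicz, \emph{The trajectory of the turning point is dense for almost all tent maps}, Ergodic Theory Dynam. Systems 16 (1996), 1173--1183.

\bibitem{BS} H. Bruin and S. \v Stimac, \emph{On isotopy and unimodal inverse limit spaces}, Discrete Contin. Dyn. Syst. 32 (2012), 1245--1253.

\bibitem{Duchesne} B. Duchesne, \emph{Topological properties of Wa\.zewski dendrite groups}, J. \'Ec. polytech. Math. 7 (2020), 431--477.

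\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Topological groups with Rokhlin properties}, Colloq. Math. 110 (2008), 51--80.

\bibitem{Hjorth} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{Iyer} S. Iyer, \emph{Direct limits of large orbits and the Knaster continuum homeomorphism group}, arXiv:2308.13023.

\bibitem{KR} A.~S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. 94 (2007), 302--350.

\bibitem{Kwapisz} J. Kwapisz, \emph{Homotopy and dynamics for homeomorphisms of solenoids and Knaster continua}, Fund. Math. 168 (2001), 251--278.

\bibitem{Malicki} M. Malicki, \emph{Rokhlin properties in homeomorphism groups of compact metric spaces}, arXiv:2608.10960.

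\bibitem{MR} K. Mann and C. Rivas, \emph{Group orderings, dynamics, and rigidity}, Ann. Inst. Fourier 68 (2018), 1399--1445.

\bibitem{Raines} B.~E. Raines, \emph{Inhomogeneities in non-hyperbolic one-dimensional invariant sets}, Fund. Math. 182 (2004), 241--268.

\bibitem{Truss} J.~K. Truss, \emph{Generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. 65 (1992), 121--141.

\bibitem{Truss2} J.~K. Truss, \emph{On notions of genericity and mutual genericity}, J. Symbolic Logic 72 (2007), 755--766.

\bibitem{Whitney} H. Whitney, \emph{Regular families of curves}, Ann. of Math. 34 (1933), 244--270.

\end{thebibliography}

\end{document}
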